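# Logarithmic topological recursion for Family III by a single conjugation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that the weighted double Hurwitz numbers of Family III satisfy logarithmic topological recursion. Their differentials are expressed through one formal differential operator, which conjugates a quantization of $x$ to $x$ itself. This operator is singular only at the zeros of $dx$, and both the loop equations and the logarithmic projection property are read off from the conjugation. The ELSV-type formula with $\Omega$-classes then follows by a translation of $x$.

## 1. Introduction

*Topological recursion (TR)* [EO07] governs many Hurwitz-type problems whose generating functions are hypergeometric KP tau functions [ACEH20, BDKS24]. The Family III of such tau functions, proposed in [ABDKS24a], requires a modified version called *logarithmic topological recursion (LogTR)*. Alexandrov, Bychkov, Dunin-Barkowski, Kazarian and Shadrin [ABDKS26] prove two theorems about this family. We reprove both in the same generality.

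**LogTR for Family III (Theorem 3.2, which is [ABDKS26, Theorem 3.6]).** The function $x=\log z-\alpha(R-1)$ has the quantization $\mathsf x=\log z-\alpha(TRT-1)$, where $T$ is a dilation operator. We construct an operator $U$ with $U\mathsf xU^{-1}=x$ and write the differentials in terms of it. At a zero of $R$ the operator $\mathsf x$ is regular, and at a pole of $R$ its inverse is regular. Hence $U$ is regular at both, and for $n\ge2$ there are no poles to cancel there. We import only two standard Schur function identities and the Fay identity.

**The ELSV-type formula (Theorem 5.2, which is [ABDKS26, Theorem 4.2]).** Translating $x$ by a suitable series in $\hbar^2$ turns LogTR into ordinary TR, to which the formulas of [Eyn14, LPSZ17] apply.

**Remark 1.1.** We know of two earlier proofs of Theorem 3.2. The one in [ABDKS26] imports the graph sum formulas and the exactness theorem of [BDKS22], and the loop equations of [BDKS24]. It then cancels the unwanted poles by combinatorial identities. The one in [ABDKS24b] rests on the $x-y$ swap theorem for LogTR and on a decomposition of symplectic duality into swaps. None of these results is used here.

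### 1.1. Some background

**1.1.1. Context of the operator approach.** Removing lower-order terms by conjugation is Sato's dressing method. The operators $\mathsf x$ and $\mathsf y$ below arise as in the construction of Kac–Schwarz operators [ALS16, TN17], with the conjugation reversed. Deriving loop equations from determinantal formulas and a Christoffel–Darboux relation goes back to [BE09]. This was done for Hurwitz numbers with polynomial weights in [ACEH20], through a differential system of finite rank; see also [CH26]. The closest relative of our kernel formula (3.7) is the transformation of kernels by formal Gaussian integrals in [ABDKS25]. What we add is that $U$ is characterized by a local equation, from which its regularity is immediate.

**1.1.2. Context of the ELSV-type formula.** Our translation is Givental's string flow [Giv01]. In [ABDKS26] it is applied to an infinite sum of push-forwards, while we apply it to the differentials, so that this sum never appears. The function $W$ and the idea of the residue computation in Lemma 5.3 come from [ABDKS26, Appendix B].

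### 1.2. Organization of the paper

Section 2 recalls LogTR. Section 3 states the main theorem, constructs $U$ and proves the loop equations. Section 4 completes the proof. Section 5 treats the ELSV-type formula, and Appendix A matches its coefficients with those of [ABDKS26].

### 1.3. Notation

- We write $[n]=\{1,\dots,n\}$, $z_I=\{z_i\}_{i\in I}$, $D=z\partial_z$ and $\mathcal S(u)=(e^{u/2}-e^{-u/2})/u$.
- Rationality, regularity and poles of series in $\hbar$ are understood coefficientwise.
- An *operator* is a power series in $\hbar$ of differential operators. It is *regular at* $P\in\mathbb CP^1$ if it lies in $\mathcal O_P[D][[\hbar]]$, where $\mathcal O_P$ is the ring of holomorphic germs. If, in addition, its $\hbar^0$ term is a function that does not vanish at $P$, then its inverse is regular at $P$.
- $A(f)$ is the result of applying $A$ to $f$. A subscript, as in $A_z$, indicates the variable.
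- $A^\dagger$ is the adjoint of $A$ for the residue pairing. It acts on 1-forms, with $f^\dagger=f$ and $D^\dagger(z^jdz)=-(j+1)z^jdz$. We put $A^\vee=(A^\dagger)^{-1}$.

## 2. Definition of logarithmic topological recursion

Let $dx$ and $dy$ be rational forms on $\mathbb CP^1$. Assume that every zero $p$ of $dx$ is simple, and that $dy$ is regular and nonzero there. Let $\sigma$ be the deck transformation of $x$ near $p$. A simple pole $a$ of $dy$ is called *vital* if $dx$ is regular at $a$.

Consider symmetric differentials $\omega_n=\sum_{g\ge0}\hbar^{2g-2+n}\omega_n^{(g)}$ with
$$\omega_1^{(0)}=y\,dx,\qquad \omega_2^{(0)}=B=\frac{dz_1dz_2}{(z_1-z_2)^2},$$
whose *stable* terms, those with $2g-2+n>0$, are rational.

**Definition 2.1** ([ABDKS24a]). These differentials satisfy *LogTR* if the following conditions hold.

1. *Loop equations.* For every $n\ge0$, the expressions
$$\omega_{n+1}(z,z_{[n]})+\omega_{n+1}(\sigma z,z_{[n]}),\tag{2.1}$$
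$$\omega_{n+2}(z,\sigma z,z_{[n]})+\sum_{I\sqcup J=[n]}\omega_{|I|+1}(z,z_I)\,\omega_{|J|+1}(\sigma z,z_J)\tag{2.2}$$
vanish at each zero of $dx$ to order at least one and two, respectively.

2. *Logarithmic projection property.* In each variable, the stable terms have poles only at the zeros of $dx$, with one exception. At a vital point $a$ with $\operatorname{res}_a dy=1/\beta$, the form $\omega_1^{(g)}$ has the same principal part as
$$[\hbar^{2g}]\Big(\frac1{\beta\,\mathcal S(\beta\hbar\partial_x)}\log(z-a)\Big)dx.\tag{2.3}$$

In [ABDKS26] the second condition is written with the projectors $\eta\mapsto\operatorname{res}_{z'=p}\eta(z')\int_p^{z'}B(\cdot,z)$. On $\mathbb CP^1$ these extract the principal parts of residueless forms. Since (2.1) excludes residues at $p$, and (2.3) is exact for $g\ge1$, the two formulations agree.

## 3. Family III and its dressing operator

### 3.1. The main theorem

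Let $\alpha\in\mathbb C$. Let $R$ be a nonconstant rational function with $R(0)=1$ whose zeros and poles in $\mathbb C$ are simple. Its order at $\infty$ is arbitrary. Put
$$x=\log z-\alpha(R-1),\qquad y=\log R,\qquad X=e^x,$$
$$\hat\psi(\theta)=\alpha\big(\mathcal S(\hbar)e^\theta-1\big),\qquad \hat y=\frac1{\mathcal S(\hbar D)}\,y=\sum_{k\ge1}q_kz^k.\tag{3.1}$$
Assume that the zeros of $dx$ are simple and are not zeros of $R$.

**Definition 3.1.** The tau function and the differentials of *Family III* are
$$Z(\mathbf p)=\sum_\lambda s_\lambda(\mathbf p)\,s_\lambda(\mathbf q/\hbar)\exp\sum_{\square\in\lambda}\hat\psi(\hbar c_\square),\tag{3.2}$$
$$\omega_n=\sum_{g\ge0}\hbar^{2g-2+n}\omega^{(g)}_n=\nabla_1\cdots\nabla_n\log Z\big|_{\mathbf p=0}+\delta_{n,2}\frac{dX_1dX_2}{(X_1-X_2)^2}.\tag{3.3}$$
Here $c_\square$ is the content (column minus row), $X_i=X(z_i)$, and $\nabla_i=\sum_kd(X_i^k)\,\partial_{p_k}$. As in [ABDKS26], the usual genus expansion in (3.3) is part of the setup.

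**Theorem 3.2.** *The differentials (3.3) satisfy LogTR on $(\mathbb CP^1,x,y)$.*

If $\alpha=0$, the Cauchy identity gives $\omega_1=\hbar^{-1}\hat y\,dz/z$, $\omega_2=B$ and $\omega_n=0$ for $n\ge3$. In this case $dx$ has no zeros, and (2.3) holds by the definition of $\hat y$. From now on $\alpha\ne0$. Then $dx$ has poles at $0$, at $\infty$ and at the poles of $R$. So the vital points are the zeros of $R$ in $\mathbb C$, each with $\beta=1$.

### 3.2. The dressing operator

Define the operators
$$T=e^{\frac\hbar2(D+\frac12)},\qquad \mathsf R=TRT,\qquad \mathsf x=\log z-\alpha(\mathsf R-1),\qquad \mathsf y=\hbar\big(D+\tfrac12\big)+\hat y.\tag{3.4}$$
Thus $T(f)(z)=e^{\hbar/4}f(e^{\hbar/2}z)$.

**Lemma 3.3.** *Let $\mathcal O$ be $\mathbb C(z)$, or the ring of holomorphic or of meromorphic germs at a point. Let $\xi$ be a function such that $\nu=D\xi$ is meromorphic, not identically zero, and $D\nu/\nu\in\mathcal O$. Let $\hat\xi\in\xi+\hbar\nu\,\mathcal O[D][[\hbar]]$. Then there is a unique $U\in1+\hbar\,\mathcal O[D][[\hbar]]$ with $U\hat\xi=\xi U$ and $U(1)=1$.*

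*Proof.* We have $\nu\mathcal O[D]=\mathcal O[D]\nu$. The commutator $[fD^{m+1},\xi]$ equals $(m+1)f\nu D^m$ plus terms of lower order in $\nu\mathcal O[D]$. Hence $A\mapsto[A,\xi]$ is a bijection from $\mathcal O[D]D$ to $\nu\mathcal O[D]$. The equation $[U,\xi]=U(\xi-\hat\xi)$ therefore determines $U$ order by order in $\hbar$. ∎

From now on, $U$ is the operator with rational coefficients obtained for $\xi=x$ and $\hat\xi=\mathsf x$.

**Proposition 3.4.** *The operator $U$ is regular at every point $P\in\mathbb CP^1$ that is not a zero of $dx$.*

*Proof.* By uniqueness over meromorphic germs, it suffices to find a regular solution near $P$. Put $Q=Dx=1-\alpha DR$.

Suppose that $P$ is not a finite pole of $R$. We claim that $DQ/Q$ and all $D^kR/Q$, $k\ge0$, are regular at $P$. For finite $P$ this holds because $Q(P)\ne0$. At $\infty$ the operator $D$ does not raise pole orders. Moreover, either $R$ is regular there and $Q(\infty)=1$, or $Q$ and $R$ have poles of equal order. This proves the claim. The coefficients of $\mathsf x-x$ are linear combinations of the $D^kR$, so Lemma 3.3 applies with $\xi=x$ and $\mathcal O=\mathcal O_P$.

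Now let $P$ be a finite pole of $R$. Then $\mathsf R^{-1}=T^{-1}R^{-1}T^{-1}$ is regular at $P$. So is $\mathsf R^{-1}\mathsf x=\mathsf R^{-1}\cdot(\log z+\alpha)-\alpha$, whose $\hbar^0$ term equals $-\alpha$ at $P$. Hence $\mathsf x^{-1}=(\mathsf R^{-1}\mathsf x)^{-1}\mathsf R^{-1}$ is regular. Since the pole is simple, $1/x$ is a local coordinate, and Lemma 3.3 applies with $\xi=1/x$ and $\hat\xi=\mathsf x^{-1}$. The equation $U\mathsf x^{-1}=x^{-1}U$ is equivalent to $U\mathsf x=xU$. ∎

We also need two elementary properties of adjoints.

**Lemma 3.5.** *Let $A$ be a differential operator with meromorphic coefficients near $P$, and let $s$ be a local coordinate at $P$.*

*(a) If $h(z,w)$ is a meromorphic function in $z$ and a form in $w$, with no pole along the diagonal, then $(A_z-A_w^\dagger)h\,|_{z=w}$ has no residue at $P$.*

*(b) If $A$ is regular at $P$, then $(A_z-A_w^\dagger)\frac{ds(w)}{s(z)-s(w)}$ is holomorphic at $(P,P)$.*

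*Proof.* Both claims are clear when $A$ is a function or $\partial_s$. They pass to sums and products, because operators in $z$ commute with operators in $w$. ∎

### 3.3. Formulas for the differentials

Set
$$Y=U(\hat y)+\frac\hbar2,\qquad E=\exp\big(\mathcal S(\hbar\partial_x)Y\big),\qquad \tau=e^{\hbar\partial_x/2},\qquad \mathbb K(z,w)=U_zU_w^\vee\frac{dw}{z-w}.\tag{3.5}$$
The series $Y-y=O(\hbar)$, $E=R+O(\hbar)$ and $\mathbb K$ are rational. By Lemma 3.5(b), the difference
$$\rho(z,w)=\mathbb K(z,w)-\frac{dw}{z-w}=U_w^\vee(U_z-U_w^\dagger)\frac{dw}{z-w}$$
is holomorphic at $(P,P)$ for every finite $P$ that is not a zero of $dx$.

Write $X=X(z)$, $X'=X(w)$ and $[X]=(X,X^2,\dots)$, and let
$$K(z,w;\mathbf p)=\frac{Z(\mathbf p+[X]-[X'])}{Z(\mathbf p)}\,\frac{dX'}{X-X'}.$$

**Proposition 3.6.** *We have*
$$U\mathsf xU^{-1}=x,\qquad U\mathsf yU^{-1}=\hbar\partial_x+Y,\qquad U\mathsf RU^{-1}=\tau E\tau.\tag{3.6}$$
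*Moreover, there is an invertible $\gamma\in\mathbb C((\hbar))[[z]]$ such that*
$$Y=\hbar\,\partial_x\log\gamma+\frac\hbar2,\qquad K(z,w;0)=\frac{\gamma(z)}{\gamma(w)}\,\mathbb K(z,w).\tag{3.7}$$

*Proof.* We work in the algebra of series $\sum_{k\ge0}z^ka_k(D)$ with $a_k\in\mathbb C[D]((\hbar))$, which acts on Laurent series in $z$. It contains the expansion of $U$ at $0$. It also contains the substitution $\mathsf C\colon f\mapsto f(X(z))$, since $\mathsf C=\sum_j(x-\log z)^jD^j/j!$. Commutators with $\log z$ are given by $[a(D),\log z]=a'(D)$. In particular, $\mathsf C\log z=x\,\mathsf C$, and the chain rule gives $\mathsf CD=\partial_x\mathsf C$. Put
$$\phi=\sum_k\frac{q_kz^k}{k\hbar},\qquad F(m)=\frac\alpha\hbar\Big(e^{\hbar(m+\frac12)}-1\Big)-\alpha\big(m+\tfrac12\big),\qquad V=\mathsf C\,e^{F(D)}e^\phi.$$
Note that $F(m)-F(m-1)=\hat\psi(\hbar m)$.

For $\lambda\neq\emptyset$, the Schur function $s_\lambda([z]-[w])$ vanishes unless $\lambda$ is a hook. For the hook with arm $i$ and leg $j$ it equals $(z-w)z^i(-w)^j$. The content weight of this hook in (3.2) is $e^{F(i)-F(-j-1)}$, which is the eigenvalue of $(e^{F(D)})_z(e^{F(D)})_w^\vee$ on $z^iw^jdw$. The same operator fixes $\frac{dw}{z-w}=\sum_{j\ge0}z^{-j-1}w^jdw$, the term of the empty partition. Without the content weights, the sum over $\lambda$ equals $e^{\phi(z)-\phi(w)}$ by the Cauchy identity. Finally, $\mathsf C^\vee$ is the pull-back of forms, by the invariance of residues. Therefore
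$$K(z,w;0)=V_zV_w^\vee\frac{dw}{z-w}.$$

Next, $\phi(e^{\hbar/2}z)-\phi(e^{-\hbar/2}z)=\mathcal S(\hbar D)\hat y=\log R$, so $e^{-\phi}T^2e^\phi=TRT$. Also $F'(D)=\alpha(T^2-1)$ and $\hbar D\phi=\hat y$. Hence
$$V\mathsf xV^{-1}=x,\qquad V\mathsf yV^{-1}=\hbar\big(\partial_x+\tfrac12\big),\qquad V\mathsf RV^{-1}=e^{\hbar/2}\tau^2.$$
Thus $VU^{-1}$ commutes with $x$. In our algebra only functions commute with $\log z$, and conjugation by $\mathsf C$ shows the same for $x$. So $V=\gamma U$ for an invertible function $\gamma$, which gives the formula for $K$.

It follows that $U\mathsf yU^{-1}=\hbar\partial_x+\hbar\partial_x\log\gamma+\hbar/2$. Applying both sides to $1$ identifies the last two terms with $Y$. Likewise,
$$U\mathsf RU^{-1}=e^{\hbar/2}\gamma^{-1}\tau^2\gamma=\tau\,\frac{e^{\hbar/2}\tau(\gamma)}{\tau^{-1}(\gamma)}\,\tau=\tau E\tau.$$
The identities (3.6) extend from $z=0$ by analytic continuation. ∎

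Put $\epsilon=x(z)-x(w)$ and $\mathbb K_0=\mathbb K$, and define
$$\mathbb K_n(z,w)=(-1)^n\sum_{\pi\in S_n}\mathbb K(z,z_{\pi(1)})\,\mathbb K(z_{\pi(1)},z_{\pi(2)})\cdots\mathbb K(z_{\pi(n)},w),$$
$$M_{n,j}=(\partial_x+Y/\hbar)_z^j\,(\epsilon\,\mathbb K_n)\big|_{z=w}.$$
Let $\tilde\omega_n$ be (3.3) without its last term, and set
$$L_n=\frac{\omega_{n+1}(w,z_{[n]})}{dx(w)},\qquad N_n=\frac{\tilde\omega_{n+2}(w,w,z_{[n]})+\sum_{I\sqcup J=[n]}\omega_{|I|+1}(w,z_I)\,\omega_{|J|+1}(w,z_J)}{dx(w)^2}.$$

**Proposition 3.7.** *For all $n\ge0$,*
$$M_{n,1}=L_n\,dx,\qquad M_{n,2}=\Big(\partial_xL_n+N_n-\frac{\delta_{n,0}}{12}\Big)dx.\tag{3.8}$$

*Proof.* The series $Z$ is a KP tau function in the times $p_k/k$ [OS01], so it satisfies the Fay identity (see, e.g., [HB21]). With two of its four points merged, this identity reads
$$\delta_iK(z,w;\mathbf p)=-K(z,z_i;\mathbf p)\,K(z_i,w;\mathbf p),\qquad \delta_i=\nabla_i+\int_{S=X'}^{X}\frac{dS\,dX_i}{(S-X_i)^2}.$$
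The integral is additive along a chain of kernels. Iterating and using (3.7), we get
$$\delta_1\cdots\delta_nK\big|_{\mathbf p=0}=\frac{\gamma(z)}{\gamma(w)}\,\mathbb K_n(z,w).$$
On the other hand, apply Taylor's formula to $\log Z(\mathbf p+[X]-[X'])$ and use the Leibniz rule. The same expression becomes
$$\frac{dx(w)}{e^\epsilon-1}\,e^{\Lambda_\emptyset}\sum_{\mathcal P}\prod_{J\in\mathcal P}\Lambda_J,$$
where $\mathcal P$ runs over the set partitions of $[n]$ and
$$\Lambda_J=\int_w^z\omega_{|J|+1}(\cdot,z_J)+\frac12\int_w^z\!\!\int_w^z\tilde\omega_{|J|+2}(\cdot,\cdot,z_J)+O(\epsilon^3).$$
Consequently,
$$e^{\epsilon/2}\,\frac{\gamma(z)}{\gamma(w)}\,\epsilon\,\mathbb K_n=\frac{dx(w)}{\mathcal S(\epsilon)}\Big(\delta_{n,0}+\epsilon L_n+\frac{\epsilon^2}2(\partial_xL_n+N_n)+O(\epsilon^3)\Big).$$
By (3.7), the $j$-th derivative of the left-hand side in $\epsilon$, at $\epsilon=0$ and fixed $w$, is $M_{n,j}$. Since $1/\mathcal S(\epsilon)=1-\epsilon^2/24+\cdots$, we obtain (3.8). ∎

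Written out, the first identity in (3.8) says that
$$\omega_{n+1}(z,z_{[n]})=\mathbb K_n(z,z)\qquad(n\ge1),\tag{3.9}$$
$$\omega_1=\hbar^{-1}Y\,dx+\frac12\,d\log\frac{dx}{dz}+\rho(z,z).\tag{3.10}$$
Hence $\omega_1^{(0)}=y\,dx$, $\omega_2^{(0)}=B$, and the stable terms are rational. Their poles can only lie on divisors $z_i=\mathrm{const}$ and $z_i=z_j$. By (3.3) they are power series at the origin, so they have no poles on $z_i=0$ or on $z_i=z_j$.

### 3.4. Loop equations

**Proposition 3.8.** *The differentials (3.3) satisfy the loop equations.*

*Proof.* Fix a zero $p$ of $dx$ and generic $z_1,\dots,z_n$. The operators $\mathsf x$ and $\mathsf y$ are regular at $p$. Write $\mathbb K_n=U_zU_w^\vee k_n$. Then $k_0=\frac{dw}{z-w}$, and $k_n$ is holomorphic at $(p,p)$ for $n\ge1$. Using Lemma 3.5(b) when $n=0$, we see that $h=(\mathsf x_z-\mathsf x_w^\dagger)k_n$ is holomorphic at $(p,p)$ in every case.

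By (3.6) we have $\epsilon\,\mathbb K_n=U_zU_w^\vee h$. Now (3.6) and Lemma 3.5(a) give, for all $j,k\ge0$,
$$\hbar^j\operatorname{res}_p x^kM_{n,j}=\operatorname{res}_p\,(U\mathsf x^k\mathsf y^j)_zU_w^\vee h\,\big|_{z=w}=\operatorname{res}_p\,(\mathsf x^k\mathsf y^j)_zh\,\big|_{z=w}=0.$$

Write $\Sigma f=f+f\circ\sigma$. For a meromorphic germ $f$, all residues $\operatorname{res}_px^kf\,dx$ vanish exactly when $\Sigma f$ is holomorphic. This property is preserved by $\partial_x$. So $\Sigma L_n$ and $\Sigma N_n$ are holomorphic by (3.8). The first of these statements is the linear loop equation.

For the quadratic one, put
$$\Pi(z,w)=\frac{\omega_{n+2}(z,w,z_{[n]})+\sum_{I\sqcup J=[n]}\omega_{|I|+1}(z,z_I)\,\omega_{|J|+1}(w,z_J)}{dx(z)\,dx(w)}.$$
Then $\Sigma_z\Sigma_w\Pi-2\delta_{n,0}XX'/(X-X')^2$ is holomorphic at $(p,p)$. For every term except $B(z,w)$ this follows from the linear loop equation. For $B(z,w)$, take a coordinate $s$ with $x=x(p)+s^2$ and use
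$$\frac1{(s-s')^2}-\frac1{(s+s')^2}=\frac{4ss'}{(s^2-s'^2)^2}.$$
Restricting to $z=w$ shows that $\Sigma N_n+2\Pi(z,\sigma z)$ is holomorphic. Hence $\Pi(z,\sigma z)$ is holomorphic, and (2.2), which equals $\Pi(z,\sigma z)\,dx^2$, has a double zero. ∎

## 4. Logarithmic projection property

For $n\ge2$ the property will follow at once from (3.9). For $n=1$ and $g\ge1$, formula (3.10) gives
$$\omega_1^{(g)}=[\hbar^{2g}]\big((Y-y)\,dx+\hbar\rho(z,z)\big),\tag{4.1}$$
so we have to examine $Y$. Since $U(1)=1$, the series $Y-y$ is regular wherever $U$ and $Dy$ are. Note also that $\partial_x=Q^{-1}D$, and hence $\tau$, is regular away from the zeros of $dx$.

### 4.1. Zeros of $R$

**Lemma 4.1.** *At a finite zero $a$ of $R$, the series $Y-\mathcal S(\hbar\partial_x)^{-1}\log(z-a)$ is regular.*

*Proof.* We have $\mathsf x-x(a)+\hbar/2=T\log(z/a)\,T^{-1}-\alpha\mathsf R$. Therefore the operator
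$$\mathsf R^{-1}\cdot\Big(\mathsf x-x(a)+\frac\hbar2\Big)=T^{-1}\,\frac{\log(z/a)}R\,T^{-1}-\alpha$$
is regular at $a$. By (3.6), its conjugate by $U$ is $\tau^{-1}\frac{x-x(a)}E\,\tau^{-1}$. Hence $(x-x(a))/E$ is regular at $a$. Its leading term $(x-x(a))/R$ does not vanish there. Taking logarithms, we find that $\mathcal S(\hbar\partial_x)Y-\log(z-a)$ is regular. ∎

### 4.2. Poles of $R$

**Lemma 4.2.** *Let $b$ be a pole of $R$, possibly $\infty$. Then $(Y-y)\,dx$ has at most a simple pole at $b$. If $b$ is finite, the pole occurs only in the coefficient of $\hbar^1$.*

*Proof.* The series $v=U(\log z)-\log z=O(\hbar)$ is regular at $b$. Conjugate the identity $\alpha\mathsf R=\log z+\alpha-\mathsf x$ by $U$ and apply it to $1$. This gives $\alpha\,\tau(E)=\alpha R+v$, that is,
$$Y=\frac{\hbar\partial_x}{e^{\hbar\partial_x}-1}\Big(y+\log\Big(1+\frac v{\alpha R}\Big)\Big).$$
At $b$ the function $1/R$ vanishes, and both $\partial_xy$ and $dx/R+\alpha\,dy$ are regular. For regular $f$ and $k\ge1$, the form $\partial_x^k(f)\,dx=d\,\partial_x^{k-1}(f)$ is regular. Hence
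$$(Y-y)\,dx=-\Big(\frac\hbar2+v(b)\Big)dy+\text{regular}.$$

Let $b$ be finite, and put $f=\log(z/b)-\hbar/2$. Then $T(f)=e^{\hbar/4}\log(z/b)$ vanishes at $b$, so $\mathsf x(f)$ is regular there. Hence $x\,U(f)=U(\mathsf x(f))$ is regular too. As $x$ has a pole at $b$, the series $U(f)=f+v$ vanishes at $b$. Thus $v(b)=\hbar/2$. ∎

### 4.3. Infinity

**Lemma 4.3.** *For $g\ge1$, the form $\omega_1^{(g)}$ has at most a simple pole at $\infty$.*

*Proof.* If $R$ has a pole at $\infty$, the first term of (4.1) is covered by Lemma 4.2. Otherwise $dx$ has a simple pole and $Y-y$ is regular, because $Dy$ is regular at $\infty$.

For the second term, put $s=1/z$ and $s'=1/w$, so that $\frac{dw}{z-w}=\frac{ds'}{s-s'}+\frac{ds'}{s'}$. By Lemma 3.5(b), the first summand contributes a holomorphic form to $\rho$. The second contributes at most a simple pole, since operators regular at $\infty$ and their adjoints do not raise pole orders there. ∎

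### 4.4. Proof of LogTR for Family III

*Proof of Theorem 3.2.* By Section 3, only the logarithmic projection property remains.

Let $n\ge2$. By (3.9) and Proposition 3.4, the stable $\omega_n^{(g)}$ are regular at every finite point other than the zeros of $dx$. Like $\frac{dw}{z-w}$, the kernel $\mathbb K(z,w)$ vanishes at $z=\infty$ and has at most a simple pole at $w=\infty$. In each term of (3.9), every variable occurs once as a first argument and once as a second. So there is no pole at $\infty$ either.

Let $n=1$ and $g\ge1$. We already know that $\omega_1^{(g)}$ is regular at $0$. By (4.1) and Lemma 4.2, its finite poles lie only at the zeros of $dx$ and of $R$. At the zeros of $R$ its principal part is (2.3), by Lemma 4.1. None of these poles has a residue, by the linear loop equation and the exactness of (2.3). The residue theorem now excludes the simple pole at $\infty$ allowed by Lemma 4.3. ∎

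## 5. ELSV-type formula for Family III

Take $\alpha=1$ and $R=1+t$, where $t=z^r$ and $r\ge1$. The zeros of $dx$ are the $r$ points over $t=1/r$. Put
$$u=\log(-t)-r(t+1),\qquad \xi_m=\partial_u^{m+1}\log(-t)=\partial_u^m\frac1{1-rt}\quad(m\ge0).$$
Thus $du=r\,dx$, and $u$ is a local coordinate vanishing at $t=-1$.

At $t=1/r$ we split germs into even and odd parts under $\sigma$. The operator $\partial_u$ is invertible on odd germs. For $k\in\mathbb Z$, put $e_k=(-\partial_u)^{-k}t_{\rm odd}$. This germ has order exactly $2k+1$, so every odd Laurent series has a unique expansion in the $e_k$.

### 5.1. The formula for ordinary TR

We use two published results.

- By [Eyn14, Theorem 4.1] (see also [DOSS14]), the TR differentials are sums over stable graphs whose vertices are colored by the zeros $p$ of $dx$. The function $y$ enters only through the vertex classes $\exp\sum_{k\ge0}\hat t_{p,k}\kappa_k$. Here $\exp(-\sum_k\hat t_{p,k}\zeta^k)$ equals the formal Gaussian integral $\int e^{(u-u(p))/\zeta}\,y\,du$ at $p$, up to a factor independent of $y$. We take Eynard's $x$ to be $-u$, as in [LPSZ17].
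- By [LPSZ17, Section 4, Theorem 4.5], for $y=t$ the graph sum is $r^{2g-2+n}$ times the Chiodo class $\Omega_{g,n}^{r,r}$. The expansion coefficients are then given by (5.1) below, with $c_0=1/r$ and all $s_k=0$.

**Proposition 5.1.** *Let $y^*$ be a holomorphic germ at $t=1/r$ with odd part $r\sum_{k\ge0}c_ke_k$, where $\sum_kc_k\zeta^k=c_0\exp(-\sum_{k\ge1}s_k\zeta^k)$ and $c_0\neq0$. For $2g-2+n>0$, the coefficient of $\prod_id(X_i^{\mu_i})$ in the TR differential of $(x,y^*)$ is*
$$H_{g,\mu}(c_0,s)=c_0^{2-2g-n}\,r^{|\mu|/r}\prod_{i=1}^n\frac{(\mu_i/r)^{\lfloor\mu_i/r\rfloor}}{\lfloor\mu_i/r\rfloor!}\int_{\overline{\mathcal M}_{g,n}}\frac{e^{\sum_{k\ge1}s_k\kappa_k}\,\Omega_{g,n}^{r,r}(\mathbf a)}{\prod_i(1-\frac{\mu_i}r\psi_i)}.\tag{5.1}$$
*Here $|\mu|=\sum_i\mu_i$ and $a_i=r-r\langle\mu_i/r\rangle$, with $\langle\cdot\rangle$ the fractional part.*

*Proof.* Even germs have zero Gaussian integral. Integration by parts shows that the integral of $e_k$ is $\zeta^k$ times that of $t$. So replacing $t$ by $y^*$ multiplies every vertex class by $(rc_0)^{-\kappa_0}e^{\sum s_k\kappa_k}$. The $\kappa$-classes restrict additively to boundary strata, so this factor comes out of the graph sum. ∎

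### 5.2. The logarithmic case

Write $\omega_n^{(g)}=\sum_\mu h_\mu^{(g)}\prod_id(X_i^{\mu_i})$ for $n\ge3$. Near $u=0$ define
$$W(u)=\frac1{\mathcal S(r\hbar\partial_u)}\log(-t).$$
At $\hbar=0$ we have $W(0)=0$ and $W'(0)=1/(1+r)$. Hence $W$ has a unique root $u^*\in\hbar^2\mathbb C[[\hbar^2]]$. Define $C^*$ and $s_k^*$ by
$$C^*\exp\Big(-\sum_{k\ge1}s_k^*\zeta^k\Big)=\sum_{k\ge0}W^{(k+1)}(u^*)\,\zeta^k.\tag{5.2}$$

**Theorem 5.2.** *For $n\ge3$,*
$$h_\mu^{(g)}=\sum_{g_0=0}^g[\hbar^{2(g-g_0)}]\;e^{|\mu|u^*/r}\,H_{g_0,\mu}(C^*,s^*).$$

Put $\mathcal Y=\hbar\omega_1/dx$. It is a function of $t$, because $q_k=0$ unless $r\mid k$.

**Lemma 5.3.** *For $m\ge0$, we have $\operatorname{res}_{t=1/r}\xi_m\mathcal Y\,du=W^{(m)}(0)$.*

*Proof.* By Theorem 3.2, the series $\mathcal Y-y$ is rational, has poles only at $t=1/r$ and $t=-1$, and vanishes at $0$ and $\infty$. Put $\ell=\log(-t)$. We claim that
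$$\operatorname{res}_{t=1/r}\xi_m\mathcal Y\,du=\operatorname{res}_{t=-1}\partial_u^m(\ell)\,d\mathcal Y.$$
For $m\ge1$, integrate by parts and apply the residue theorem to $\xi_{m-1}\,d\mathcal Y$, using $\xi_{m-1}(\infty)=0$. For $m=0$ we have $\xi_0\,du=d\ell=dt/t$, and $y$ contributes to neither side. Apply the residue theorem to $(\mathcal Y-y)\,d\ell$, and then integrate by parts.

Near $t=-1$ we have $\mathcal Y=\mathcal S(r\hbar\partial_u)^{-1}\log u+\text{regular}$. Moving this even operator to the other factor gives $\operatorname{res}_{u=0}W^{(m)}(u)\,du/u=W^{(m)}(0)$. ∎

*Proof of Theorem 5.2.* Let $\mathcal L_i$ be the Lie derivative along $\partial_u$ in the variable $z_i$, and put
$$\omega_n^*=e^{-u^*(\mathcal L_1+\dots+\mathcal L_n)}\omega_n,\qquad \mathcal Y^*=e^{-u^*\partial_u}\mathcal Y.$$
The field $\partial_u$ commutes with $\sigma$ and preserves holomorphic even germs, so the $\omega_n^*$ satisfy the loop equations. It is regular away from the zeros of $dx$, and $(\mathcal L_1+\mathcal L_2)B$ has no diagonal pole. So for $n\ge2$ the stable terms of $\omega_n^*$ have poles only at the zeros of $dx$.

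Now consider $n=1$. The even parts of $\mathcal Y^*$ and of all $\xi_j$ are holomorphic. Write $\mathcal Y^*_{\rm odd}=r\sum_{k\in\mathbb Z}c_ke_k$. From $\xi_0=1+r\partial_ut$ we get
$$r\,e_{-1-j}=(-1)^{j+1}(\xi_j)_{\rm odd}\qquad(j\ge0).$$
Since $\operatorname{res}_{t=1/r}\xi_j\,dt/t=-\xi_j(0)=-\delta_{j,0}$, integration by parts gives
$$\operatorname{res}_{t=1/r}\xi_me_k\,du=\operatorname{res}_{t=1/r}e_{k-m}\frac{dt}t=\frac{\delta_{k,m-1}}r.\tag{5.3}$$
By Lemma 5.3, for all $m\ge0$,
$$c_{m-1}=\operatorname{res}_{t=1/r}\xi_m\mathcal Y^*du=\operatorname{res}_{t=1/r}e^{u^*\partial_u}(\xi_m)\,\mathcal Y\,du=W^{(m)}(u^*).$$
In particular, $c_{-1}=0$. For $k\le-2$, the germ $e_k$ is the odd part of a multiple of $d\xi_{-k-2}/du$. Hence $\hbar\omega_1^*=y^*dx+\eta$, where $\eta$ is rational with poles only at the zeros of $dx$. Here $y^*=y+O(\hbar^2)$ is holomorphic at $t=1/r$, with odd part $r\sum_{k\ge0}W^{(k+1)}(u^*)e_k$.

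Sum the TR differentials of $(x,y^*)$ with weights $\hbar^{2g_0-2+n}$ and re-expand in $\hbar$. This system and $\{\omega_n^*\}$ both satisfy the loop equations and have the same unstable terms. Their difference is rational, with poles only at the zeros of $dx$.

Suppose that the difference has a nonzero term, and let $\Delta$ be one with minimal $2g-2+n$, viewed as a form in its first variable. Subtracting the loop equations of the two systems shows that $(y-y\circ\sigma)\,\Delta\,dx$ has a double zero at each zero of $dx$. So $\Delta$ is holomorphic on $\mathbb CP^1$ and vanishes, a contradiction. (This is the standard uniqueness argument; cf. [BS17].)

The two systems therefore coincide, and Proposition 5.1 computes $\omega_n^*$ for $n\ge3$. Undoing the translation multiplies the coefficient of $\prod_id(X_i^{\mu_i})$ by $e^{|\mu|u^*/r}$. ∎

## Appendix A. Comparison of the coefficients

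In [ABDKS26, Theorem 4.2] the constants are defined through $f_k=-\sum_p\operatorname{res}_p\xi_k\Phi$, where $p$ runs over the zeros of $dx$. The form $\Phi$ is $(y-t)\,dx$ plus the principal parts (2.3) at all zeros of $R$, summed over $g\ge1$ with weights $\hbar^{2g}$.

By Theorem 3.2, the form $\Phi-(\mathcal Y-t)\,dx$ has poles only at the zeros of $dx$. By the residue theorem it does not contribute to $f_k$. Lemma 5.3 and (5.3) then give $f_k=\delta_{k,1}/r-W^{(k)}(0)$, that is,
$$W(u)=\frac ur-\sum_{k\ge0}f_k\frac{u^k}{k!}.$$
So the equation $u^*/r=\sum_kf_k{u^*}^k/k!$ of that theorem is $W(u^*)=0$. Its series $f_k^*=\sum_mf_{k+m}{u^*}^m/m!$, for $k\ge1$, equal $\delta_{k,1}/r-W^{(k)}(u^*)$. Its definitions of $C^*$ and $s_k^*$ therefore become (5.2).
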